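\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bT}{\mathbf{T}_{2n,g_n}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\cro}{cr}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{rem}[defn]{Remark}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\title[Two-dimensional expansion in high genus]{High genus triangulations are two-dimensional expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a uniform triangulation whose genus is proportional to its size has Gromov's geometric overlap property: under every linear map to the plane, a positive fraction of its triangles cover a common point. Under every linear map to $\R^3$, a positive fraction of all pairs of triangles cross. Both statements hold for every positive genus ratio and survive all subdivisions of linear size. The proof rests on a counting bound for cubic maps labelled by tripods.
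\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about expansion in \emph{high genus triangulations}, the random surfaces glued from triangles whose genus is proportional to their size.

These surfaces behave hyperbolically. Their \emph{local limit} was identified in~\cite{BL}, and their \emph{isoperimetry} and \emph{distances} were studied in~\cite{BCL,Lions}. Benjamini conjectured that they contain \emph{large expander subgraphs}. Lions and Louf~\cite{LL} proved this, following the case of unicellular maps~\cite{Louf}.

These expansion results concern a graph, namely the $1$-skeleton or its dual. A triangulation is a two-dimensional complex, and one may ask whether it expands as such. For a bounded degree graph, an expander subgraph of linear size has two classical geometric consequences. Under every map to the line, some point is covered by a positive fraction of the edges. In every drawing in the plane, a positive fraction of the pairs of edges cross~\cite{Leighton}. Gromov~\cite{Gromov} made the first property into a definition of \emph{high-dimensional expansion}. We show that high genus triangulations have both properties, one dimension higher.

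Let $T$ be a simplicial triangulation of a surface. A map from $T$ to $\R^d$ is \emph{linear} if it is affine on each face. The \emph{overlap} of a linear map to $\R^2$ is the largest number of closed faces whose images share a point. Two distinct faces \emph{cross} under a linear map to $\R^3$ if the map is not injective on their union. We write $\ov(T)$ for the smallest overlap, and $\cro(T)$ for the smallest number of crossing pairs, over all linear maps.

\begin{thm}\label{thm_random}
Let $g_n/n\to\theta\in(0,1/2)$, and let $\bT$ be a uniform rooted triangulation of genus $g_n$ with $2n$ faces. For all $a,D>0$ there is $c=c(\theta,a,D)>0$ such that, for large $n$, the following holds with probability at least $1-e^{-an}$. Every simplicial subdivision $T$ of $\bT$ with at most $Dn$ faces satisfies
\[\ov(T)\geq cn\qquad\text{and}\qquad \cro(T)\geq cn^2.\]
\end{thm}

The second barycentric subdivision is simplicial and has $72n$ faces. Hence every map to the plane that is affine on the faces of $\bT$ itself has a point covered by linearly many of them. That is, $\bT$ is a \emph{geometric expander}. The second bound shows that a positive fraction of the faces of $T$ must be removed before the rest embeds linearly in $\R^3$. Since $a$ is arbitrary, the theorem passes to any law of density at most $e^{O(n)}$, such as triangulations weighted by an Ising or Potts model at positive temperature.

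\begin{rem}
The orders $n$ and $n^2$ are the largest possible, and neither hypothesis can be dropped. First, every closed orientable surface embeds in $\R^3$ and has a continuous map to the plane with fibres of size at most two. So some bound on the complexity of the map is needed. Second, a bounded degree triangulation with $N$ faces and genus $o(N)$ falls into components of size $o(N)$ when $o(N)$ vertices are removed~\cite{AD}. Sending these components far from each other gives $\ov(T)=o(N)$ and $\cro(T)=o(N^2)$.
\end{rem}

Theorem~\ref{thm_random} follows from a counting statement that involves no particular model. In this range of the genus, the total number of triangulations is $g^{2g}e^{O(N)}$.

\begin{thm}\label{thm_count}
For all $\theta,\eps>0$ there is $c>0$ such that, for large $N$ and all $g\geq\theta N$, at most $\eps^Ng^{2g}$ simplicial triangulations with $N$ faces and genus $g$ satisfy $\ov(T)<cN$ or $\cro(T)<cN^2$.
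\end{thm}

\begin{cor}\label{cor_models}
The conclusion of Theorem~\ref{thm_random}, with $n$ replaced by the number $N$ of faces, also holds for
\begin{enumerate}
\item a uniform rooted simplicial triangulation of genus $g$, when $g/N$ tends to a limit in $(0,1/4)$;
\item a uniform rooted connected cover of degree $d\to\infty$ of a fixed simplicial triangulation of genus at least $2$.
\end{enumerate}
\end{cor}

For instance, random covers of Klein's triangulation of genus $3$ are geometric expanders in which every vertex has degree $7$.

Geometric expanders of bounded degree were first constructed by Fox, Gromov, Lafforgue, Naor and Pach~\cite{FGLNP}. Their proofs use Pach's selection theorem and a mixing property, which requires the degree to be large. They point out that some of their examples lose the property once edges may bend. The other known route goes through cosystolic expansion~\cite{Gromov,KKL,DKW}. It yields overlap for all continuous maps, which bounded degree surfaces never have. Neither route reaches Theorem~\ref{thm_random}, where links are cycles, the mean degree can be arbitrarily close to $6$, and edges may bend.

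Gr\"unbaum asked whether $\cro(T)=0$ for every orientable $T$; see the survey~\cite{Ziegler}. This holds for the sphere by Steinitz's theorem and for the torus~\cite{ABE}, and it fails in general~\cite{BG,Schewe}. Those counterexamples certify one crossing, whereas we bound the number of crossings. Linear embeddings and crossing numbers of other random complexes are studied in~\cite{Newman,HNS}.

The proof goes through two structural results, whose terms are defined in Section~\ref{sec_def}. The first says that a map to the plane cannot hide the topology of the surface from a bounded number of lines.

\begin{thm}\label{thm_walls}
For all $\theta,\eps>0$ there are $K,\eta>0$ such that, for large $N$ and all $g\geq\theta N$, all but at most $\eps^Ng^{2g}$ simplicial triangulations with $N$ faces and genus $g$ have the following property. For every generic linear map to the plane, there is a transverse arrangement of at most $K$ lines whose preimage has genus at least $\eta N$.
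\end{thm}

When this property fails, we show that a cut graph of the surface can be labelled by walks in the dual graph of an arrangement. The second result says that few graphs admit such labels. There are $F^{F/2}e^{O(F)}$ cubic maps with $F$ vertices in all.

\begin{thm}\label{thm_tripods}
Let $r$ be larger than an absolute constant. Let $\cF$ be a set of at most $r^{80}$ words in a simple graph, closed under reversal. For $F$ large in terms of $r$, at most $r^{-F/8}F^{F/2}$ cubic maps with $F$ vertices have an $r$-spread tripod labelling by $\cF$.
\end{thm}

Comparing a constrained count of surfaces with $g^{2g}$ is the method of Guth, Parlier and Young~\cite{GPY}. Our encodings use tree-cotree decompositions~\cite{Eppstein} and schemes~\cite{CMS}. The proof of Theorem~\ref{thm_tripods} combines the idea of Haagerup's inequality~\cite{Haagerup} with heavy paths~\cite{ST}.

\begin{rem}
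Our constant $c$ is extremely small, and we do not know its true dependence on $\theta$ and $D$. The proof also gives no explicit family of examples.
\end{rem}

\section{Definitions}\label{sec_def}

\subsection{Maps and triangulations}
Surfaces are oriented, and maps are counted up to orientation-preserving isomorphism. The triangulation $\bT$ may have loops and multiple edges. A \emph{subdivision} of it is a triangulation of the same surface in which each old vertex is a vertex and each old edge is a union of edges.

Unless stated otherwise, $T$ is a simplicial triangulation of a closed connected surface $S$, with $N$ faces and genus $g\geq\theta N$, and $N$ is large. It has $3N/2$ edges, and $g\leq N$.

Let $M$ be a map of genus $g\geq2$ with a spanning tree $\tau$. A set of edges outside $\tau$ is \emph{independent} if the cycles that they close with $\tau$ are independent in $H_1(S;\mathbb Z/2)$. Every independent set extends to one with $2g$ elements, which we call \emph{handles}. The \emph{scheme} of a one-face map is obtained by deleting leaves repeatedly and then erasing the vertices of degree $2$.

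\begin{lem}\label{lem_outline}
There is an absolute constant $C$ such that the following holds for maps of genus $g\geq 2$ with at most $A$ edges.
\begin{enumerate}
\item A map with a spanning tree and a set of handles is determined by an \emph{outline}, which takes at most $C^A$ values, and by the pairing of the $4g$ halves of the handles.
\item At most $C^A$ maps contain a spanning one-face submap of genus $g$ with a given scheme.
\end{enumerate}
\end{lem}

\begin{proof}
The tree and the handles form a one-face map, and the other edges are non-crossing diagonals of its face. Cut each edge outside $\tau$ into two halves. The outline is the resulting rooted plane tree, in which each half is marked as a half of a handle, or as the first or second half of a diagonal along the face. The pairing of the handles determines the face. The diagonals are then recovered from a word of parentheses.

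For (2), take the tree and the handles in the submap. After pruning, the outline shows the scheme cut along $2g$ of its edges. The scheme has at most $6g$ edges, so at most $12g\cdot2^{6g}$ pairings are compatible with it.
\end{proof}

We will add marks to the edges and half-edges of an outline. With $b$ kinds of marks this costs a factor $b^{O(A)}$. If $\beta$ pairs of halves are known, at most $(4g)^{2g-\beta}$ pairings remain.

A \emph{curve} is a simple closed curve that avoids the vertices of $T$ and is transverse to the edges. Its \emph{length} is its number of intersections with edges.

\begin{defn}
We say that $T$ is \emph{$(K,\eta)$-tame} if every family of disjoint, non-contractible, pairwise non-homotopic curves of total length at most $3KN$ has at most $\eta N$ members.
\end{defn}

\begin{lem}\label{lem_tame}
For fixed $K\geq1$ and $\eta,\eps>0$, and large $N$, at most $\eps^Ng^{2g}$ triangulations are not $(K,\eta)$-tame.
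\end{lem}

\begin{proof}
Take such a family with $b>\eta N$ curves, cutting $S$ into $p$ parts. Its rank in homology is $b-p+1$. If $p\leq0.9b$, we keep at least $b/10$ homologically independent curves.

Suppose that $p>0.9b$. At most $2b/3$ parts have three or more boundary curves. So at least $b/5$ parts have at most two, and these have positive genus, since no part is a disc or an annulus. The edges of $T$ cut each such part into discs, and some cycle of the corresponding dual graph is non-separating in the part. These cycles are disjoint, homologically independent, and of total length at most $5KN$.

In both cases we have $\beta=\lceil\eta N/10\rceil$ disjoint independent curves. Superimposing them on $T$ gives a map with $O(KN)$ edges. Choose a spanning tree containing all but one edge of each curve, and take the $\beta$ missing edges among the handles. If the curves are marked on the outline, these $\beta$ pairs are known. This leaves $e^{O(KN)}(4g)^{2g-\beta}$ possibilities, which is less than $\eps^Ng^{2g}$ for large $N$.
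\end{proof}

\subsection{Linear maps and walls}
A linear map $f:S\to\R^2$ is \emph{generic} if no three vertices have collinear images, and three lines spanned by images of edges meet only at the image of a vertex common to the three edges. A linear map to $\R^3$ is generic if its vertical projection is. A small perturbation of the vertices increases neither the overlap nor the number of crossing pairs. So $\ov(T)$ and $\cro(T)$ are attained by generic maps.

An \emph{arrangement} $\cL$ is a finite set of lines. Its \emph{crossing points} cut the lines into \emph{sides}, and the components of the complement of the lines are its \emph{cells}. An arrangement of $K\geq2$ lines has at most $K^2$ crossing points, $K^2$ sides and $K^2$ cells. It is \emph{transverse} to $f$ if no line contains the image of a vertex and no crossing point lies on the image of an edge.

The \emph{wall graph} $\Gamma(\cL)\subset S$ is then the preimage of the lines. Each line contributes at most one chord to each face. The preimages of crossing points are the \emph{nodes}. The wall graph consists of \emph{arcs} between nodes and of closed curves without nodes. Its \emph{genus} is the sum of the genera of the components of a regular neighbourhood.

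\subsection{Words and tripods}
A \emph{word} in a simple graph $R$ is a non-backtracking walk. It is \emph{trivial} if it has length zero. We write $\bar w$ for the reverse of $w$. Words are multiplied by concatenating them and cancelling backtracks.

\begin{defn}
Let $\cF$ be a set of words, closed under reversal. An \emph{$r$-spread tripod labelling} by $\cF$ of a cubic map with $F$ vertices assigns words of $\cF$ to the halves of some of its edges, so that:
\begin{enumerate}
\item the two halves of a labelled edge carry reverse words;
\item at each vertex with three labelled half-edges, the product of the three words in cyclic order is defined and trivial;
\item at most $10^{-4}F$ vertices have an unlabelled half-edge;
\item each vertex of $R$ is visited at most $r^{-1/3}F$ times in total by the words of all the half-edges.
\end{enumerate}
\end{defn}

\section{Proof of the main result: Theorem~\ref{thm_random}}

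We use Theorem~\ref{thm_walls} and the following proposition. Both are proved in later sections.

\begin{prop}\label{prop_crossings}
For all $\theta,\eps,\eta>0$ and $K\geq2$ there is $c>0$ such that the following holds for large $N$. At most $\eps^Ng^{2g}$ triangulations have a generic linear map to $\R^3$ with at most $cN^2$ crossing pairs, together with an arrangement of at most $K$ lines, transverse to the projection, whose wall graph has genus at least $\eta N$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm_count}]
Apply Theorem~\ref{thm_walls} with $\eps/2$ to get $K$ and $\eta$. Apply Proposition~\ref{prop_crossings} with $\eps/2$ to get $c$, which we may take smaller than $\eta/K^3$. Let $T$ lie outside the two exceptional families. Then $\cro(T)\geq cN^2$.

Suppose that a generic map to the plane has overlap less than $cN$. For a transverse arrangement of at most $K$ lines, the wall graph has at most $K^2cN$ nodes, each of degree at most $2K$. Its genus is therefore at most $K^3cN<\eta N$. This contradicts the property of Theorem~\ref{thm_walls}.
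\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_random}]
A subdivision with $N\in[2n,Dn]$ faces has genus $g_n\geq\theta N/(2D)$. It subdivides at most $3N\cdot8^N$ rooted triangulations, since it is enough to mark the old vertices, the old edges and the root. By Theorem~\ref{thm_count}, for each $\eps<1/8$ there is $c>0$ such that the conclusion fails for at most
\[3(Dn)^2(8\eps)^{2n}g_n^{2g_n}\]
rooted triangulations. By~\cite[Theorem~3]{BL}, the total number of rooted triangulations is $n^{2g_n}e^{\varphi(\theta)n+o(n)}$ for some finite $\varphi(\theta)$. It remains to take $\eps$ small in terms of $a$ and $\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_models}]
The previous proof applies to any family with at least $e^{-O(N)}g^{2g}$ members.

The fundamental group of a surface of genus $g_0\geq2$ has $(2+o(1))\,d\,(d!)^{2g_0-2}$ subgroups of index $d$~\cite{MP}. They give distinct rooted covers, of genus $g=1+d(g_0-1)$. As $(d!)^{2g_0-2}\geq(d/e)^{2g-2}$, this proves (2).

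For (1), choose a simplicial triangulation with $N_0$ faces and genus $g_0$ such that $(g_0-1)/N_0$ exceeds the limit of $g/N$. Triangular embeddings of large complete graphs~\cite{Ringel} will do. Take its covers of degree $\lfloor(g-1)/(g_0-1)\rfloor$, which are simplicial. Inside the root face, add fewer than $g_0$ copies of the seven-vertex torus by connected sums, and then perform stellar subdivisions, to reach genus $g$ and $N$ faces. This is done in the same way for every cover, so each outcome arises from polynomially many covers.
\end{proof}

\section{Few crossings and walls of large genus: proof of Proposition~\ref{prop_crossings}}

Let $\iota:S\to\R^3$ be the map, $\Gamma$ the wall graph and $h\geq\eta N$ its genus. Fix a large integer $J$, and take $c$ so small that $4K^2J^2\sqrt c\leq\eta/2$.

There are at most $N$ nodes over each crossing point. Order them by height, breaking ties arbitrarily, and divide them into at most $J$ \emph{classes} of at most $2N/J$ consecutive nodes.

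Let $s$ be a side of the arrangement. The arcs over $s$ are sent by $\iota$ into a vertical strip or half-plane. Their ends lie in at most $2J$ classes, which are cyclically ordered along its boundary. Call two classes, possibly equal, \emph{partners over $s$} if more than $\sqrt cN$ arcs over $s$ join them. An arc that does not join partners is \emph{rare}. There are at most $K^2(2J)^2\sqrt cN\leq h/2$ rare arcs.

Two arcs over $s$ with interleaving ends have intersecting images, and so give a crossing pair of faces. Each face meets at most one arc over $s$, so distinct pairs of arcs give distinct pairs of faces. It follows that two pairs of partners cannot interleave. The partners over $s$ thus form an outerplanar graph, with loops, and the numbers of partners of the classes add up to at most $10J$. Summing over the ends $x$ of all arcs,
\begin{equation}\label{eq_partners}
\sum_x\#\{\text{partners of the class of $x$ over the side of $x$}\}\leq 20K^2N.
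\end{equation}

Superimpose $\Gamma$ on $T$. This gives a map with $O(K^2N)$ edges. Choose a spanning tree that contains a spanning forest of $\Gamma$. The components of $\Gamma$ with positive genus carry an intersection form of rank $2h$. Hence they contain $2h$ independent edges, and we take these among the handles. Mark on the outline the edges of $\Gamma$, the side over which each lies, whether its arc is rare, and the $2h$ chosen handles. Also record the lists of partners, which take a number of values bounded in terms of $K$ and $J$.

We next record the class of every node in a component of positive genus. There are at most $h$ such components. In each, we give the class of one node and then move along the arcs contained in the tree. Across a rare arc we give the new class in full. Across any other arc we give its rank among the partners of the previous class, in unary. In the same way, for each of the $2h$ chosen handles, we give the class of the far end of its arc, starting from one of its halves.

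At most $3h/2$ classes are given in full, each among $JK^2$ values. By~\eqref{eq_partners}, the unary records have total length at most $20K^2N$. Finally, a class is incident to at most $4KN/J$ ends of arcs, so each chosen handle can be paired in at most $4KN/J$ ways. For large $N$, the number of triangulations is therefore at most
\[C_1^N\,(JK^2)^{3h/2}\,(4KN/J)^{2h}\,(4g)^{2g-2h}\leq C_2^N\,J^{-\eta N/2}g^{2g},\]
where $C_1$ and $C_2$ depend only on $K$ and $\theta$. We sum over $h\leq N$ and take $J$ large. \qed

\section{Counting tripod labellings: proof of Theorem~\ref{thm_tripods}}

Call $(w_1,w_2,w_3)\in\cF^3$ a \emph{tripod} if $w_1w_2w_3$ is defined and trivial. In that case there are a vertex $z$ of $R$, the \emph{centre}, and three words $a,b,c$ starting at $z$, such that
\[w_1=\bar ab,\qquad w_2=\bar bc,\qquad w_3=\bar ca\]
without cancellation. Indeed, a closed walk with trivial reduction lifts to a closed walk in the universal cover of $R$, which is a tree.

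\begin{lem}\label{lem_haagerup}
Let $n:\cF\to\mathbb N$ satisfy $n(w)=n(\bar w)$ and $\sum_wn(w)\leq3F$. Suppose that the words, counted with multiplicity $n$, visit each vertex at most $\delta F$ times in total. Then
\[\sum_{\text{tripods}}\sqrt{n(w_1)n(w_2)n(w_3)}\leq 18\,(1+\log_2|\cF|)\sqrt\delta\,F^{3/2}.\]
\end{lem}

\begin{proof}
Read a word $w\in\cF$ from its start, and follow the number of words of $\cF$ that begin with the part already read. A position on $w$ is \emph{light} if it is the last position, or if the next step divides this number by at least $2$. There are at most $1+\log_2|\cF|$ light positions. A position is \emph{special} if it is light for $w$ or for $\bar w$. Each word has at most $\lambda=2+2\log_2|\cF|$ special positions.

In a tripod, the words $w_1=\bar ab$ and $\bar w_3=\bar ac$ agree up to the centre. There, either one of them ends or they take different steps. So the centre is special in at least one of $w_1$ and $w_3$. The same holds for the other two pairs. Hence the centre is special in at least two of the three words.

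For each $z$, define a symmetric matrix $A_z$ indexed by the words starting at $z$. Its entry at $(a,b)$ is $\sqrt{n(\bar ab)}$ if $\bar ab$ has no cancellation and lies in $\cF$, and is $0$ otherwise. Let $A'_z$ keep only the entries for which the junction of $\bar a$ and $b$ is special in $\bar ab$. In the Hilbert--Schmidt norm,
\[\|A_z\|^2\leq\delta F\qquad\text{and}\qquad\sum_z\|A'_z\|^2\leq3\lambda F.\]
By the Cauchy--Schwarz inequality, the sum over tripods is at most
\[3\sum_z\operatorname{tr}(A'_zA'_zA_z)\leq3\sum_z\|A'_z\|^2\|A_z\|\leq9\lambda\sqrt\delta\,F^{3/2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_tripods}]
Take $F$ numbered vertices, each with three cyclically ordered half-edges. A cubic map arises from at least $(F-1)!$ pairings of these half-edges. We count the pairings that admit a labelling.

Fix the set of labelled half-edges, and the number $n(w)$ of half-edges that carry each word $w$. There are at most $8^F(3F+1)^{|\cF|}$ choices. Once the word $w(x)$ of each labelled half-edge $x$ is known, the number of compatible pairings is at most
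\[\prod_{x\text{ labelled}}\sqrt{n(w(x))}\prod_{x\text{ unlabelled}}\sqrt{3F}.\]
We sum this over the words, independently at each vertex. By Lemma~\ref{lem_haagerup} with $\delta=r^{-1/3}$, a fully labelled vertex contributes at most $r^{-0.16}F^{3/2}$ when $r$ is large. Any other vertex contributes at most $(|\cF|\sqrt{3F})^3\leq6r^{240}F^{3/2}$. There are at most $10^{-4}F$ of the latter, so the sum is at most $6^Fr^{-0.135F}F^{3F/2}$. Multiplying by the number of initial choices and dividing by $(F-1)!$ gives the result.
\end{proof}

\section{From walls of small genus to tripods: proof of Theorem~\ref{thm_walls}}

If the walls never crossed, the surface would map to the dual graph of the arrangement, and each face would give a tripod. Two obstacles remain. Walls do cross. Also, $T$ may have many more vertices than handles, and each vertex would spoil a label of the cut graph. We remove both obstacles by cutting along some walls of a much coarser arrangement.

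The constants are chosen in the following order: an integer $m$ depending on $\theta$; integers $r_1<\dots<r_m$, each large in terms of $\theta$, $\eps$, $m$ and the previous one; $K=r_m^{12}$; a large $B$; and a small $\eta$. We set $r_0=0$. The constants implied by $O(\cdot)$ are absolute.

By Lemma~\ref{lem_tame}, it is enough to count $(K,\eta)$-tame triangulations. Fix such a $T$, with a generic map $f$ for which every transverse arrangement of at most $K$ lines has a wall graph of genus less than $\eta N$. We will construct a tripod labelling.

\subsection{Nested arrangements}
A \emph{small triangle} at a vertex $v$ is an open triangle in the plane that contains $f(v)$, and whose closure meets the image of no edge other than those incident to $v$. Each component of its preimage is a disc, either around $v$ or inside a face.

\begin{lem}\label{lem_arr}
There are transverse arrangements $\emptyset=\cL_0\subset\cL_1\subset\dots\subset\cL_m\subset\cL_\star$, with $|\cL_j|\leq r_j^3$ and $|\cL_\star|\leq K$, such that:
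\begin{enumerate}
\item for $j\geq1$, each cell of $\cL_j$ meets the images of at most $N/r_j$ edges, or lies in a small triangle bounded by lines of $\cL_j$;
\item every line through two crossing points of $\cL_m$ belongs to $\cL_\star$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the cutting lemma~\cite{CF,Matousek}: given $\nu$ lines and $1<\rho<\nu$, the plane can be divided into $O(\rho^2)$ possibly unbounded triangles, the interior of each meeting at most $\nu/\rho$ of the lines. Apply it to the lines spanned by the edges, with $\rho=3r_j$. Put a small triangle around each corner of the cutting that is the image of a vertex. Let $\cL_j$ consist of $\cL_{j-1}$ and the lines bounding all these triangles.

Consider a cell outside the small triangles. It lies in a triangle $\Delta$ of the cutting. An edge meeting the closure of the cell spans a line that enters the interior of $\Delta$, or contains a side of $\Delta$, or passes through a corner that is not the image of a vertex. By genericity there are at most $N/(2r_j)+9\leq N/r_j$ such edges.

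Define $\cL_\star$ by adding the lines in (2). All these properties survive a small translation of all the lines, and a generic translation makes them transverse.
\end{proof}

\subsection{Rooms and blocks}
Let $W$ be a thin regular neighbourhood of $\Gamma(\cL_\star)$. The closures of the components of $S\setminus W$ are the \emph{chambers}. A \emph{tile} is a component of the intersection of a chamber with a face. There are at most $K^2N$ tiles.

The non-contractible boundary curves of $W$ cut $S$ into \emph{regions}. No region is a disc. Each region is obtained by attaching discs to one component of $W$ or to one chamber. A chamber that gives a region in this way is a \emph{room}, unless the region is an annulus and the chamber has fewer than $1/\eta$ tiles. Each room maps into one cell of $\cL_\star$. No room is contained in a disc. In particular, no room meets the preimage of a small triangle of Lemma~\ref{lem_arr}.

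Let $\Sigma$ be the closure of the complement of the rooms. A \emph{fragment} is a component of the intersection of $\Sigma$ with a face. Each face has at most $K$ fragments.

We will \emph{delete} some faces. We denote by $S'$ the surface obtained by gluing the remaining faces along their common edges only, so a vertex of $T$ may have several copies in $S'$. The components of the part of $S'$ that lies in $\Sigma$ are the \emph{blocks}.

\begin{lem}\label{lem_blocks}
One can delete at most $N/\sqrt{r_m}$ faces so that:
\begin{enumerate}
\item each block has at most $B$ fragments;
\item each block is adjacent to at most two rooms;
\item in a block adjacent to a room, every closed curve is contractible in $S$.
\end{enumerate}
\end{lem}

\begin{proof}
We first bound the topology of $\Sigma$. The boundary of $W$ has length at most $3KN$. By tameness, its non-contractible curves lie in at most $\eta N$ homotopy classes. Disjoint homotopic curves bound an annulus, so the regions that are not annuli have at most $2\eta N$ boundary curves in total. At most $\eta K^2N$ rooms give annuli. Hence $\Sigma$ has $b=O(\eta K^2N)$ non-contractible boundary curves, and there are at most $b+1$ rooms.

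A component of $\Sigma$ is either a disc, or a union of annuli and of regions coming from $W$. Since $W$ has genus less than $\eta N$, the components of the second kind have total Euler characteristic at least $-4\eta N$. So the total genus of $\Sigma$ is $h=O(\eta K^2N)$.

Let $H$ be the graph whose vertices are the fragments, with one edge for each component of the intersection of $\Sigma$ with an edge of $T$. It is drawn in $\Sigma$, and it has at most $KN$ vertices and $3KN/2$ edges. By~\cite{AD}, a graph with $\nu$ vertices and genus at most $h$ can be cut into components with at most $B$ vertices by removing $O(\sqrt{h\nu}+\nu/\sqrt B)$ vertices. Apply this to $H$ and delete the faces that contain removed fragments. This gives (1).

Suppose that $x$ blocks violate (2). Each is adjacent to three non-contractible boundary curves of $\Sigma$. Blocks are disjoint away from the vertices of $T$. So these adjacencies form a simple bipartite graph, which embeds in $\Sigma$ with its boundary capped by discs. Euler's formula gives $3x\leq2(x+b)+4h$, that is, $x\leq2b+4h$.

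Each block violating (3) contains a non-contractible cycle of $H$. Choose one in each. These curves are disjoint, so by tameness they lie in at most $\eta N$ homotopy classes. Those of one class are linearly ordered in an annulus. If a block is not first or last in its class, then any room adjacent to it lies between its curve and a neighbouring one. A room arises in this way from at most two blocks. So at most $2\eta N+2(b+1)$ blocks violate (3).

Delete all faces that contain a fragment of a block violating (2) or (3). The other blocks can only shrink. In total we have deleted
\[O\big(K^{3/2}\sqrt\eta+K/\sqrt B+B\eta K^2\big)N\]
faces. This is at most $N/\sqrt{r_m}$ when $B$ is large and then $\eta$ is small.
\end{proof}

\subsection{Choosing a level}
The \emph{level} of a block is the least $j\leq m$ such that the block is adjacent to two rooms whose images are separated by a line of $\cL_j$. It is $\infty$ if there is no such $j$. We also give levels to three kinds of objects in $S'$.
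\begin{itemize}
\item If a face contains nodes of $\Gamma(\cL_m)$, they all lie in one fragment. Indeed, by Lemma~\ref{lem_arr}(2), the straight path between any two of them lies in $\Gamma(\cL_\star)$. The face gets the level of the block containing this fragment.
\item A corner of a face that lies in a block gets the level of that block.
\item An edge \emph{traverses} a block if it passes through it from one room to another. An edge that traverses some block gets the least level of the blocks that it traverses.
\end{itemize}
There are at most $6N$ such objects. We can therefore fix $k\in\{1,\dots,m\}$ such that at most $6N/m$ objects have level $k$. Put
\[r=r_k\qquad\text{and}\qquad\mu=r_{k-1}^3+1.\]
By our choice of constants, $\sqrt r\geq m\mu$. From now on, \emph{cell} means cell of $\cL_k$.

Let $R$ be the graph whose vertices are the cells, two cells being adjacent when they share a side, together with $r$ isolated \emph{dummy} vertices. A word in $R$ is \emph{straight} if it is trivial or is the sequence of cells met by a line segment avoiding the crossing points. A straight word visits each vertex at most once.

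The word of a line segment is determined by its first cell, its last cell, and the way its oriented line separates the crossing points. So there are at most $|\cL_k|^8+r\leq r^{25}$ straight words. Let $\cF$ be the set of products of three straight words. It is closed under reversal, and $|\cF|\leq r^{80}$.

\subsection{Labels and seams}
We label the points of $S'$ by vertices of $R$.
\begin{itemize}
\item In a room or in a block of level $k$, a point is labelled by the cell containing its image.
\item A block of level greater than $k$ gets a constant label, namely the cell common to its adjacent rooms. If it has no adjacent room, it will get a dummy label below.
\item For a block of level less than $k$, choose a line $\ell\in\cL_{k-1}$ separating its two rooms. Inside the block, $f^{-1}(\ell)$ consists of closed curves and of paths ending on $\partial S'$. The paths are called \emph{seams}. By Lemma~\ref{lem_blocks}(3), the closed curves bound discs in $S$, and these discs meet no room. For a point $x$ of the block, take the half-plane of $\ell$ that contains $f(x)$, and switch it once for each of these discs that contains $x$. Label $x$ by the cell of the room in the resulting half-plane.
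\end{itemize}
The labels agree along the boundaries of the rooms. They change only across seams, and across walls of $\cL_k$ inside blocks of level $k$.

The seams are disjoint and lie over lines of $\cL_{k-1}$. They cut each face into at most $\mu$ convex \emph{pieces}, and each edge into at most $\mu$ \emph{segments}. A piece has at most three sides that are segments. Reading the labels along an oriented segment $e$ gives a walk $w(e)$ in $R$.

A segment is \emph{buried} if it lies in a single block of level other than $k$. Its word is then trivial. It contains an end of its edge, since an edge crosses a line at most once. So there are at most $3N$ buried segments.

Now let $e$ be a segment that is not buried. Remove its initial and final portions if they lie in blocks of level other than $k$. This does not change $w(e)$. Any remaining passage through such a block has the same label at both ends, so by convexity its image stays in that cell. We conclude:
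\begin{equation}\label{eq_true}
\parbox{0.85\textwidth}{$w(e)$ is straight, and each of its labels is the cell of $f(x)$ for some point $x\in e$ that lies in a room or in a block of level $k$.}
\end{equation}

We next make sure that no label is carried by too many buried segments. Call a cell \emph{heavy} if it labels more than $N/\sqrt r$ of them. There are at most $3\sqrt r$ heavy cells. Each contains the image of a room, so by Lemma~\ref{lem_arr} it meets at most $N/r$ edges. Delete every face having an edge whose image meets a heavy cell. At most $7N/\sqrt r$ faces have now been deleted in all. We restrict $S'$, the blocks, the seams and the labels to the remaining faces, and we keep the levels.

A room that meets a face also meets its boundary. So no remaining face meets a room lying over a heavy cell. Cut $S'$ along the seams, and consider the components that are contained in a block of level other than $k$. They contain all the buried segments that have a heavy label or no label. Each of them has at most $6B$ segments. Relabel each of them by a single dummy vertex, so that no dummy vertex labels more than $N/\sqrt r$ segments. The $r$ dummy vertices suffice for this.

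Call a piece \emph{bad} if it contains a node of $\Gamma(\cL_k)$ in a block of level $k$, or has a corner of level $k$, or is incident to an edge of level $k$ that meets no seam. Each object of level $k$ accounts for at most two bad pieces. So there are at most $12N/m$ of them. The other pieces are \emph{good}.

\begin{lem}\label{lem_good}
The good pieces have the following properties.
\begin{enumerate}
\item The product of the words around a good piece is trivial.
\item If a segment of a good piece has a non-trivial word, then it has an end on a seam.
\item Each vertex of $R$ occurs in the words of at most $2N/\sqrt r$ segments of good pieces.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Inside a good piece, the labels change only across disjoint chords. So the walk read along its boundary is the image of a closed walk in a tree.

(2) Otherwise the segment is a whole edge that meets no seam. It crosses a line of $\cL_k$ inside a block of level $k$. Its ends do not lie in such a block, so it traverses that block. It traverses no block of smaller level, since it would then cross a seam. So the edge has level $k$, and the piece is bad.

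(3) Buried segments contribute at most $N/\sqrt r$. Let $z$ be a label of another segment of a good piece, and let $x$ be given by~\eqref{eq_true}. Suppose that $z$ lies in a small triangle at a vertex $v$. Then the edge is incident to $v$, and its portion from $v$ to $x$ meets no room. So this portion lies in a block of level $k$, and the piece has a corner of level $k$, which is excluded. Thus $z$ meets at most $N/r$ edges. Each of them contributes at most one segment, because seams lie over lines of $\cL_k$.
\end{proof}

\subsection{The cut graph}
Let $M$ be the map obtained from $T$ by adding the seams and by triangulating the deleted faces, whose sides may have been subdivided. The triangles inside deleted faces are also called bad. The map $M$ has $O(\mu N)$ edges, and each of its faces has at most three sides not on seams. Every seam ends on deleted faces. Since $\mu/\sqrt r\leq1/m$, there are $O(N/m)$ seams and $O(N/m)$ bad faces.

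Glue the good pieces along their common segments only, to get a surface $S^\circ$. Each vertex of $S^\circ$ has a well-defined label. The segments with trivial words connect the vertices of $S^\circ$ into \emph{clusters}. A cluster is \emph{attached} if it has no vertex on a seam, is incident to at most $m$ ends of segments, and is incident to a segment with a non-trivial word. For each attached cluster $Q$, choose such a segment $e_Q$. By Lemma~\ref{lem_good}(2), its other end is on a seam. Orient it towards $Q$.

For a vertex $x$ in an attached cluster $Q$, put $p(x)=w(e_Q)$. For any other vertex $x$, let $p(x)$ be the trivial word at the label of $x$. The \emph{corrected word} of a segment $e$ from $x$ to $y$ is
\[w^*(e)=p(x)\,w(e)\,\overline{p(y)}\in\cF.\]
The product of the corrected words around a good piece is still trivial. Call a segment \emph{null} if its word is trivial or if it is one of the $e_Q$. Null segments have trivial corrected words.

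\begin{lem}\label{lem_tree}
The map $M$ has a spanning tree $\tau$ that contains all the seams, and in which all but $O(N/m)$ of the other edges are null segments.
\end{lem}

\begin{proof}
The seams are disjoint paths. So it is enough to show that the spanning subgraph of $M$ formed by the seams and the null segments has $O(N/m)$ components. Only $O(N/m)$ components contain a seam or a vertex of a bad face, since a face has at most six vertices.

In any other component, each vertex is a vertex of $T$ surrounded by good pieces. A cluster in this component is not attached, since $e_Q$ would lead to a seam. If the cluster is incident to no non-trivial segment, it contains every vertex of $M$. Otherwise it is incident to more than $m$ of the $3N$ ends of edges of $T$, and this happens for at most $3N/m$ clusters.
\end{proof}

Call a face of $M$ \emph{regular} if it is a good piece and each of its sides in $\tau$ is null or lies on a seam. All but $O(N/m)$ faces are regular. Around a regular face, the corrected words of the sides outside $\tau$ have trivial product.

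The duals of the edges outside $\tau$ form a spanning one-face submap $G$ of the dual map $M^*$, of genus $g$ and with degrees at most $3$. Its scheme is a cubic map with $F=4g-2\geq3\theta N$ vertices.

\begin{prop}\label{prop_labelling}
The scheme of $G$ has an $r$-spread tripod labelling by $\cF$.
\end{prop}

\begin{proof}
An edge of the scheme corresponds to a path of $G$ with trees hanging from it. We label the edge if all the vertices of this path and of these trees, including the two endpoints, are regular faces. Each of its halves then gets the corrected word of the corresponding side of the face at its endpoint, oriented around that face.

By induction from the leaves, the edges of the hanging trees have trivial corrected words. So the corrected word is transmitted unchanged along the path, and the two halves carry reverse words. The three words at a fully labelled vertex have trivial product.

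A face that is not regular leaves at most three edges of the scheme unlabelled. So $O(N/m)$ vertices have an unlabelled half-edge. This is at most $10^{-4}F$ if $m$ is a large enough multiple of $1/\theta$.

Finally, let $z$ be a vertex of $R$. If $w^*(e)$ visits $z$, then $z$ occurs in $w(e)$, or in $w(e_Q)$ for an attached cluster $Q$ at an end of $e$. Each $e_Q$ serves at most $m$ segments. By Lemma~\ref{lem_good}(3), at most $2(m+1)N/\sqrt r$ corrected words visit $z$. Each does so at most three times and labels at most two half-edges. The total number of visits is thus at most $12(m+1)N/\sqrt r$, which is at most $r^{-1/3}F$ for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_walls}]
The level $k$ and the isomorphism type of $(R,\cF)$ take a number of values that does not depend on $N$. Fix them. By Proposition~\ref{prop_labelling} and Theorem~\ref{thm_tripods}, the scheme of $G$ is one of at most
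\[r^{-F/8}F^{F/2}\leq r^{-3\theta N/8}\,16^Ng^{2g}\]
maps. By Lemma~\ref{lem_outline}(2), each scheme arises from $e^{O(\mu N)}$ maps $M$. The triangulation $T$ is recovered by marking the edges of $M$ that come from it, at a further cost $e^{O(\mu N)}$. Hence there are at most
\[\Big(e^{O(\mu)}\,r_k^{-3\theta/8}\Big)^Ng^{2g}\]
possibilities for $T$. Since $\mu$ depends only on $r_{k-1}$, we can choose each $r_k$ so that the base of this power is at most $\eps/4$. We sum over $k$ and $(R,\cF)$, and add the triangulations that are not tame, using Lemma~\ref{lem_tame} with $\eps/4$. For large $N$, the total is at most $\eps^Ng^{2g}$.
\end{proof}

\end{document}
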